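\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\let\eps\varepsilon

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{Elementary subgroups are perfect:\\ a proof through the Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative unital ring $R$, and let $P$, $P^-$ be opposite
parabolic subgroups of $G$ with unipotent radicals $U_P$, $U_{P^-}$. Put
$$
E_P(R)=\langle U_P(R),\,U_{P^-}(R)\rangle\le G(R).
$$
Alexander Luzgarev and Anastasia Stavrova~\cite{LS} showed that this group is perfect when $G$ is sufficiently
isotropic, extending what was known for split groups~\cite{Stein} and over fields~\cite{Tits64}.
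This note gives a simpler proof of their theorem.

\begin{thm}\label{th:main}
Suppose that every maximal ideal $M$ of $R$ satisfies two conditions:

{\rm (a)} the relative root system of $G_{R_M}$ has no irreducible component of rank~$1$;

{\rm (b)} $R/M\not\cong\FF_2$, if the absolute root system of $G_{R_M}$ has a component of type $B_2=C_2$ or $G_2$.

\noindent Then $E_P(R)=[E_P(R),E_P(R)]$.
\end{thm}

When $P$ is strictly proper, that is, contains no non-trivial semisimple normal subgroup of $G$,
Petrov and Stavrova~\cite{PS} proved under~(a) that $E_P(R)$ is independent of $P$. It is then
the elementary subgroup $E(R)$, and Theorem~\ref{th:main} is~\cite[Th.~1]{LS}.
We need neither strict properness nor this independence.

The argument of~\cite{LS} writes relative root elements as explicit products of commutators. It depends on
the generalized Chevalley commutator formula, on surjectivity properties of the maps occurring in that formula, on the
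lemmas of~\cite{PS} that compare two parabolic subgroups and lift elementary elements from a localization,
and on the classification of Tits indices over local rings~\cite{PS-tind}. Voronetsky~\cite[Th.~4]{Vor} later
extended the theorem to groups that are isotropic only locally, by localization in ind-pro-completed categories.
We do not treat that extension.

None of these tools is used below. We keep track of leading terms of commutators only, and
Nakayama's lemma reduces the problem to one linear statement about the Lie algebra over a residue field
(Lemma~\ref{lem:span}). The resulting Lemma~\ref{lem:key} is applied twice: first to see that the local root subgroups
come from $E_P(R)$, and then to see that they come from its commutator subgroup. The type of $G$ enters only
through its absolute root system. The results we quote belong to the basic structure theory of reductive groups and are
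stated in \S\ref{sec:groups}.

Several ideas are borrowed. Clearing denominators by dilating a variable is due to Quillen~\cite{Q} and
Suslin~\cite{Sus} (cf.~\cite[Lemma 14]{PS}), and our final patching step follows~\cite{LS}. Recovering the root subgroups
of a Levi subgroup from the remaining ones is an idea of~\cite{PS}. The use of the action of a Levi subgroup on the
layers of a unipotent radical is in the spirit of~\cite{ABS}, and the computation that ends the proof of
Lemma~\ref{lem:span} is a linear version of the classical one for Chevalley groups~\cite{Stein}.

\section{A lemma on root systems}

This section contains the combinatorics that we need.

Let $\Phi$ be a reduced irreducible root system with simple roots $\Pi=\{\alpha_1,\ldots,\alpha_l\}$, regarded also as
the nodes of the Dynkin diagram. The numbering is that of~\cite{Bu}, with $B_2$ numbered as $C_2$; thus $\alpha_1$ is
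short in both $C_2$ and $G_2$.

Let $O\subset\Pi$ be non-empty, and let $\Pi'$ be a connected component of $\Pi\setminus O$. We call the pair $(O,\Pi')$
{\it admissible} if every node of $O$ is adjacent to $\Pi'$ and, in case $\Phi$ is not simply laced,
$O=\{\alpha_j\}$ and $\Pi'=\{\alpha_1,\ldots,\alpha_{j-1}\}$ for some $j\ge2$. Denote by $\Phi_O^+$ the set of positive roots
that involve at least one element of $O$.

\begin{lem}\label{lem:roots}
{\rm (1)} If $\nu$ is a non-zero linear form on $\mathbb R\Phi$, then the roots $\beta$ with $\nu(\beta)\ne0$ span $\mathbb R\Phi$.

{\rm (2)} Let $(O,\Pi')$ be admissible and $\Phi\ne C_2$. Then every $\gamma\in\Phi_O^+$ orthogonal to $\Pi'$
is a sum of two roots from $\Phi_O^+$ whose difference is not a root.
\end{lem}
\begin{proof}
(1) Let $V$ be their span. If $\nu(\alpha)=0\ne\nu(\beta)$ and $(\alpha,\beta)\ne0$, then $\alpha$ is a multiple of
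$\beta-s_\alpha(\beta)\in V$. Hence $\Phi\subseteq V\cup V^\perp$, and irreducibility gives the claim.

(2) Let $\Phi$ be simply laced. The Weyl group of $\Pi\setminus O$ preserves $\Phi_O^+$ and the span of $\Pi'$,
so we may assume that $(\gamma,\alpha)\le0$ for all $\alpha\in\Pi\setminus O$. Then $(\gamma,\alpha)>0$ for some $\alpha\in O$,
and $\gamma\ne\alpha$ because $\alpha$ is adjacent to $\Pi'$. So $\delta=\gamma-\alpha$ is a positive root. It involves $O$
since $(\gamma,\delta)>0$, and $\alpha-\delta\notin\Phi$ since $(\alpha,\delta)<0$.

For $B_l$ and $C_l$, $l\ge3$, the first $j$ coordinates of $\gamma$ in the standard basis $\eps_i$ are equal and positive.
Hence $j=2$ and $\gamma=\eps_1+\eps_2=(\eps_1-\eps_3)+(\eps_2+\eps_3)$.
For $G_2$ we have $\gamma=\alpha_2+(3\alpha_1+\alpha_2)$. For $F_4$, writing roots by their coefficients, the possibilities are
$$
\begin{array}{lll}
1220=1100+0120,& 1221=1100+0121,& 1222=1100+0122,\\
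1242=1120+0122,& 1231=1110+0121,& 1232=1111+0121.
\end{array}
$$
All six occur for $j=2$, the last two for $j=3$, and the last one for $j=4$. Each difference has coefficients of both signs.
\end{proof}

\section{Cocharacters and relative root subgroups}\label{sec:groups}

Here we state the standard facts that we use (see~\cite[Exp. XXII, XXIII, XXVI]{SGA}), and then prove the
linear statement on which the proof rests.

Let $\g$ be the Lie algebra of $G$. \'Etale locally $G$ is split and has a Chevalley system of root vectors $e_\alpha$ and root
elements $x_\alpha(\xi)$. If $\delta\ne\pm\beta$ and $\delta,\delta+\beta,\ldots,\delta+n\beta$ is a whole $\beta$-string of
roots, $n\ge1$, then
\begin{equation}\label{eq:string}
[e_\beta,e_\delta]=\pm e_{\delta+\beta},\qquad
x_\beta(\xi)e_\delta-e_\delta=\sum_{i=1}^n\pm\xi^ie_{\delta+i\beta}.
\end{equation}

A cocharacter $\mu\colon\GG_m\to G$ defines a grading $\g=\bigoplus\g_i$. \'Etale locally $\mu$ factors through a split maximal
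torus, and for $i\ge1$ we set
$$
U_i=U_i(\mu)=\prod_{\mu(\alpha)\ge i}x_\alpha(\GG_a),\qquad
q_i\Bigl(\prod x_\alpha(\xi_\alpha)\Bigr)=\sum_{\mu(\alpha)=i}\xi_\alpha e_\alpha .
$$
A point $x$ lies in $U_i$ if and only if $\mu(z)x\mu(z)^{-1}$ is polynomial in $z$ and congruent to $1$ modulo $z^i$, and then
$q_i(x)$ is its coefficient at $z^i$. Therefore $U_i$ and $q_i$ are defined over $R$. By the usual Chevalley commutator formula,
$q_i$ is a homomorphism from $U_i$ to the vector group $W(\g_i)$ with kernel $U_{i+1}$, it is equivariant under the
centralizer of $\mu$, and
\begin{equation}\label{eq:bracket}
[U_i,U_j]\le U_{i+j},\qquad q_{i+j}([x,y])=[q_i(x),q_j(y)].
\end{equation}
Being an iterated extension of vector groups, $U_{i+1}$ has no non-trivial torsors over affine schemes. So
$q_i$ is surjective on points with values in any $R$-algebra.

We have $U_P=U_1(\lambda)$ and $U_{P^-}=U_1(-\lambda)$ for a cocharacter $\lambda$ over $R$. Indeed, one can take the sum of the
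coroots of all roots of $U_P$; it is central in $P\cap P^-$, hence independent of the local choice of a maximal torus
in this group.

For the rest of the section we work over a local ring $K$ with residue field $k$. Let $S$ be a maximal split torus of $G_K$.
The non-zero weights of $S$ in the Lie algebra form a possibly non-reduced root system $\Psi$, the {\it relative root
system}~\cite[Exp. XXVI, \S7]{SGA}. We write $\g_A$ for the weight spaces and $\pi$ for the restriction of absolute
roots to $S$. Each $A\in\Psi$ has a {\it relative root subgroup} $U_A$, which after splitting is the product of all
$x_\alpha(\GG_a)$ with $\pi(\alpha)\in\{A,2A\}$. As above, there is a homomorphism $q_A\colon U_A\to W(\g_A)$ with kernel
$U_{2A}$ (trivial if $2A\notin\Psi$). It is surjective on points, and $U_A$ is an affine space over $K$.
Let $\mu\in X_*(S)$. If $\mu(A)=0$, then $U_A$ centralizes $\mu$. If $\mu(A)=i>0$, then $U_A\le U_i(\mu)$
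and $q_i$ restricts to $q_A$.

Let $\Phi$ be the root system of $G_{\bar k}$ with respect to a maximal torus $T\supseteq S_{\bar k}$. Given a positive system
$\Psi^+$, choose simple roots $\Pi\subset\Phi$ with $\pi(\Pi)\subseteq\Psi^+\cup\{0\}$. Let $D$ be their Dynkin diagram, and
$J=\{\alpha\in\Pi\mid\pi(\alpha)\ne0\}$. Just as over a field,
\begin{quote}
$\pi(J)$ is the set of simple roots of $\Psi$, and the fibres of $J\to\pi(J)$ are orbits of a subgroup $\Gamma\le\Aut(D)$
\end{quote}
(see~\cite{PS} or~\cite[Lemma 5.2]{StSt}). Consequently, the non-empty sets $\pi(J\cap\Phi_1)$, where $\Phi_1$ runs over
the irreducible components of $\Phi$, coincide for $\Gamma$-conjugate components and are disjoint otherwise. They are the bases
of the irreducible components of $\Psi$, since the restriction of the highest root of $\Phi_1$ involves all of $\pi(J\cap\Phi_1)$.
We say that $\Phi_1$ {\it lies over} the corresponding component of $\Psi$.

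If $k$ is finite, we choose $T$ and the Chevalley system as follows. By Lang's theorem~\cite{Lang} the centralizer of $S_k$
has a Borel subgroup over $k$; let $T$ be a maximal $k$-torus in it. Then $\Gal(\bar k/k)$ preserves a positive system in $\Phi$.
If a component $\Phi_1$ is not simply laced, its diagram has no symmetries. So the corresponding almost simple factor of $G_{\bar k}$
is split over its field of definition $k_1$, and we take its Chevalley system over $k_1$.

\begin{lem}\label{lem:descent}
Let $\Phi_1$ be an irreducible component of $\Phi$, let $\mu\in X_*(S)$, and let $V$ be the $\bar k$-span of all $e_\gamma$
with $\gamma\in\Phi_1$, $\mu(\gamma)>0$. Let $B\in\Psi$ satisfy $\mu(B)=0$. If a linear form $f$ on $V$ is invariant
under $U_B(k)$, then it is invariant under $x_\beta(\xi)$ for all $\beta\in\Phi_1\cap\pi^{-1}(B)$ and $\xi\in k$.
\end{lem}
\begin{proof}
If $k$ is infinite, then $U_B(k)$ is dense in $U_B(\bar k)$. If $k$ is finite and $\Phi_1$ is not simply laced,
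the $\Gal(k_1/k)$-conjugates of $x_\beta(\xi)$ lie in distinct almost simple factors. Their product belongs to
$U_B(k)$ and acts on $V$ as $x_\beta(\xi)$.

For simply laced $\Phi_1$ we show that $f$ is invariant under $U_B(\bar k)$. Treating $2B$ first, we may assume
invariance under $U_{2B}(\bar k)$. Fix $v\in V$ and consider the polynomial
$$
\varphi\Bigl(\sum_{\pi(\beta)=B}\xi_\beta e_\beta\Bigr)=f\Bigl(\prod_{\pi(\beta)=B}x_\beta(\xi_\beta)\,v\Bigr)-f(v)
$$
on $\g_B\otimes\bar k$. It vanishes on $\g_B\otimes k=q_B(U_B(k))$, and by~\eqref{eq:string} it has degree $\le1$ in each
$\xi_\beta$. Suppose that $\varphi\ne0$, and let $m$ be its total degree. The polarization
$\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{m-|I|}\varphi(\sum_{i\in I}y_i)$ is multilinear in $y_1,\ldots,y_m$ and vanishes
for $y_i\in\g_B\otimes k$, so it is zero. But its value at distinct $e_{\beta_1},\ldots,e_{\beta_m}$ is the coefficient
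of $\xi_{\beta_1}\cdots\xi_{\beta_m}$ in $\varphi$. This contradicts the choice of $m$.
\end{proof}

\begin{lem}\label{lem:span}
Assume that $k\not\cong\FF_2$ if $\Phi$ has a component of type $C_2$ or $G_2$. Let $A\in\Psi$, and let $\nu\in X_*(S)$ vanish
on $A$ but not on the whole irreducible component $\Psi_0$ containing $A$. Then there is $\mu\in X_*(S)$ with $\mu(A)>0$ such that
the Lie algebra $\uu=\bigoplus_{\mu(C)>0}\g_C\otimes k$ is spanned by $[\uu,\uu]$ and the vectors
\begin{equation}\label{eq:span}
xv-v,\qquad v\in\uu,\quad x\in U_B(k),\quad \mu(B)=0\ne\nu(B).
\end{equation}
\end{lem}
\begin{proof}
Choose $\Psi^+$ so that $A$ is dominant. Then $A$ involves every simple root of $\Psi_0$, so $\nu$ is non-zero on
at least two of them.

Let $\Phi_1$ lie over $\Psi_0$, and let $Y$ be the smallest subtree of $D$ containing $J\cap\Phi_1$. Take a leaf
$\alpha\in J$ of $Y$; if $\Phi_1$ is not simply laced, take the one with the largest number. Let $\mu$ be positive on $\pi(\alpha)$
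and zero on the other simple roots of $\Psi$. Then $\mu(A)>0$. The set $O=\Gamma\alpha\cap\Phi_1$ consists of leaves of $Y$.
Thus $Y\setminus O$ is connected, contains a node where $\nu\ne0$, and is adjacent to every node of $O$. Let $\Pi'$ be
the connected component of $(\Pi\cap\Phi_1)\setminus O$ containing $Y\setminus O$. The pair $(O,\Pi')$ is admissible, and
$(\Phi_1)^+_O=\{\gamma\in\Phi_1\mid\mu(\gamma)>0\}$.

Let $f$ be a linear form on $\uu$ that kills $[\uu,\uu]$ and the vectors~\eqref{eq:span}, and extend it to $\uu\otimes\bar k$.
We have to show that $f=0$. All components over $\Psi_0$ are $\Gamma$-conjugate, and conjugate leaves give the same $\mu$.
So it is enough to prove that $f(e_\gamma)=0$ for $\gamma\in(\Phi_1)^+_O$. By Lemma~\ref{lem:descent}, on the span of these
$e_\gamma$ the form $f$ is invariant under $x_\beta(k)$ for every root $\beta\in\mathbb Z\Pi'$ with $\nu(\beta)\ne0$.

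Suppose that $\Phi_1\ne C_2,G_2$. If $\gamma\perp\Pi'$, then $e_\gamma\in[\uu,\uu]\otimes\bar k$ by Lemma~\ref{lem:roots}\,(2)
and~\eqref{eq:string}. Otherwise Lemma~\ref{lem:roots}\,(1), applied to the root system spanned by $\Pi'$,
provides $\beta$ as above with $(\gamma,\beta)>0$. Put
$\delta=s_\beta(\gamma)$. Then $f$ kills
$$
x_\beta(1)e_\delta-e_\delta=
\begin{cases}
\pm e_{\gamma-\beta}\pm e_\gamma,&\text{if $\gamma$ is longer than $\beta$},\\
\pm e_\gamma,&\text{otherwise}.
\end{cases}
$$
In the first case $\gamma-\beta$ is short. Hence $f(e_\gamma)=0$ for all short $\gamma$, and then for all $\gamma$.

Suppose that $\Phi_1=C_2$ or $G_2$, and put $n=2$ or $3$ respectively. Here $\Pi'=\{\alpha_1\}$. The root
$3\alpha_1+2\alpha_2$ of $G_2$ is covered by Lemma~\ref{lem:roots}\,(2), so only the vectors $v_i=e_{\alpha_2+i\alpha_1}$, $0\le i\le n$,
remain. By~\eqref{eq:string} for $\beta=\pm\alpha_1$,
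$$
\sum_{i=1}^n\pm\xi^if(v_i)=\sum_{i=1}^n\pm\xi^if(v_{n-i})=0\qquad\text{for all }\xi\in k.
$$
If $|k|>n$, all $f(v_i)$ vanish. Otherwise $n=3$ and $k=\FF_3$. Then the element
$\alpha_1^\vee(-1)\in\langle x_{\pm\alpha_1}(k)\rangle$ sends each $v_i$ to $-v_i$, and again $f(v_i)=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Fix a maximal ideal $M$ of $R$, put $K=R_M$, and use the notation of \S\ref{sec:groups} for $G_K$. Let $F_M$ stand for
the maps induced by $R\to K$.

A {\it curve} in a group scheme $U$ over a ring $R'$ is an element $g(Z)\in U(R'[Z])$ with $g(0)=1$.
For a subgroup $H\le G(R)$, let $H_M$ be the set of curves $g$ in $G$ over $K$ for which there are $s\in R\setminus M$ and
a curve $h$ in $G$ over $R$ such that
\begin{equation}\label{eq:lift}
F_M(h(Z))=g(sZ)\qquad\text{and}\qquad h(r)\in H\ \text{ for all }r\in R.
\end{equation}

\begin{lem}\label{lem:curves}
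{\rm (1)} $H_M$ is a group, stable under the substitutions $Z\mapsto cZ^n$, where $c\in K$ and $n\ge1$.

{\rm (2)} For $g,g'\in H_M$ there is $s\in1+M$ such that $[g(s),g'(Z)]\in[H,H]_M$.

{\rm (3)} If $U\le G$ is a smooth closed subgroup with $U(R)\le H$, then $H_M$ contains all curves in $U$ over $K$.

{\rm (4)} If $h$ is a curve over $R$ and $F_M(h)\in H_M$, then $h(sR)\subseteq H$ for some $s\in R\setminus M$.
\end{lem}
\begin{proof}
In~\eqref{eq:lift} one can replace $s$ and $h(Z)$ by $st$ and $h(tZ)$ for any $t\notin M$. So two curves admit a common $s$, and
we can arrange that $s\in1+M$. This shows that $H_M$ is a group. It also gives (2), the required curve over $R$
being $[h(1),h'(Z)]$. If $c=r/t$, then $g(c(stZ)^n)=F_M\bigl(h(r(st)^{n-1}Z^n)\bigr)$, which completes (1).

Embed $G$ into an affine space over $R$ so that $1$ is the origin. A polynomial without constant term over $K$ lifts to $ZR[Z]$
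after a dilation $Z\mapsto sZ$, $s\notin M$. A polynomial in $ZR[Z]$ that is killed by $F_M$ becomes zero after such
a dilation. For (3), apply the first remark to the coordinates of the curve, and the second one to the values of the finitely many
equations of $U$ at the lifted coordinates. For (4), write $F_M(h(sZ))=F_M(h'(Z))$ with $h'(R)\subseteq H$, and apply the
second remark to the differences of coordinates.
\end{proof}

Let $\mu\in X_*(S)$, and let $\g_i$ be the graded pieces of the Lie algebra of $G_K$ with respect to $\mu$. For $i\ge1$ put
$$
\g_i(H)=\{v\in\g_i\mid q_i(g)=Zv\ \text{ for some curve $g\in H_M$ in $U_i(\mu)$}\}.
$$
By Lemma~\ref{lem:curves}\,(1) this is a $K$-submodule. We call a root $A\in\Psi$ {\it $H$-good} if $H_M$ contains all curves in $U_A$.
If $A$ is $H$-good and $\mu(A)=i$, then $\g_A\subseteq\g_i(H)$: take $g\in U_A(K[Z])$ with $q_A(g)=Zv$ and pass to $g(Z)g(0)^{-1}$.

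\begin{lem}\label{lem:filtr}
If $\g_i(H)=\g_i$ for all $i\ge1$, then $H_M$ contains all curves in $U_1(\mu)$.
\end{lem}
\begin{proof}
Let $g$ be a curve in $U_i$, and write $q_i(g)=\sum_{n\ge1}Z^nv_n$. Choose curves $g_n\in H_M$ in $U_i$ with $q_i(g_n)=Zv_n$.
Then $g$ differs from $\prod g_n(Z^n)\in H_M$ by a curve in $U_{i+1}$, and descending induction on $i$ applies.
\end{proof}

\begin{lem}\label{lem:key}
Under the assumptions of Lemma~\ref{lem:span}, suppose that every $B\in\Psi$ with $\nu(B)\ne0$ is $H$-good.
Then $A$ is $[H,H]$-good.
\end{lem}
\begin{proof}
Take $\mu$ and $\uu$ from Lemma~\ref{lem:span}. Let $\mathfrak a$ and $\mathfrak b\subseteq\mathfrak a$ be the images in $\uu$
of $\bigoplus\g_i(H)$ and $\bigoplus\g_i([H,H])$. We claim that, for every $x$ as in~\eqref{eq:span},
\begin{equation}\label{eq:ab}
[\mathfrak a,\mathfrak a]\subseteq\mathfrak b,\qquad (x-1)\mathfrak a\subseteq\mathfrak b.
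\end{equation}
Let $g'\in H_M$ be a curve in $U_j$ with $q_j(g')=Zv'$. We apply Lemma~\ref{lem:curves}\,(2) to two kinds of curves $g$.
If $g\in H_M$ is a curve in $U_i$ with $q_i(g)=Zv$, then by~\eqref{eq:bracket}
$$
q_{i+j}\bigl([g(s),g'(Z)]\bigr)=Zs[v,v'].
$$
This gives the first inclusion. Since $U_B$ is an affine space, there is a curve $g$ in $U_B$ such that $g(1)$, and
hence $g(s)$, reduces to $x$ modulo $M$. It lies in $H_M$ and centralizes $\mu$, so that
$$
q_j\bigl([g(s),g'(Z)]\bigr)=Z\,(g(s)v'-v').
$$
This gives the second inclusion.

Next, $\mathfrak a$ contains all the vectors~\eqref{eq:span}. Indeed, by assumption it contains every weight space $\g_C\otimes k$ of $\uu$
with $\nu(C)\ne0$. For $v$ in such a space, use~\eqref{eq:ab}. If $v$ has weight $C$ with $\nu(C)=0$, then $xv-v$
involves only the weights $C+nB$, $n>0$, and $\nu$ is non-zero on them.

Thus $\mathfrak a$ is a graded subalgebra with $\uu=\mathfrak a+[\uu,\uu]$, and induction on the degree yields $\mathfrak a=\uu$.
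Now~\eqref{eq:ab} and Lemma~\ref{lem:span} give $\mathfrak b=\uu$. By Nakayama's lemma $\g_i([H,H])=\g_i$ for all $i\ge1$.
Since $U_A\le U_1(\mu)$, Lemma~\ref{lem:filtr} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $E=E_P(R)$, $N=[E,E]$, $U_P=U_1(\lambda)$ and $U_{P^-}=U_1(-\lambda)$. By symmetry it suffices to prove that $U_P(R)\le N$.

Given $M$, choose $S$ to contain the image of $\lambda_K$. Let $\Psi_0$ be an irreducible component of $\Psi$ on which $\lambda\ne0$.
All roots $B\in\Psi$ with $\lambda(B)\ne0$ are $E$-good by Lemma~\ref{lem:curves}\,(3). Lemma~\ref{lem:key} with $\nu=\lambda$ shows that the
other roots of $\Psi_0$ are $E$-good too. Now let $A\in\Psi_0$ be arbitrary. By condition (a) there is $\nu\in X_*(S)$ that vanishes
on $A$ and on $\Psi\setminus\Psi_0$, but not on $\Psi_0$. A second application of Lemma~\ref{lem:key} shows that $A$ is $N$-good.
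Hence, by Lemma~\ref{lem:filtr} with $\mu=\lambda$, the group $N_M$ contains all curves in $U_P$ over $R_M$.

It remains to prove $U_i(R)\le N$ for the groups $U_i=U_i(\lambda)$ over $R$, by descending induction on $i$. Assume that $U_{i+1}(R)\le N$.
Let $x\in U_i(R)$, and choose a curve $h$ in $U_i$ over $R$ with $q_i(h)=Zq_i(x)$. Then $r\mapsto h(r)N$ is an additive homomorphism
$R\to E/N$ that sends $1$ to $xN$. By Lemma~\ref{lem:curves}\,(4), for each $M$ its kernel contains an ideal $sR$ with $s\notin M$.
These ideals add up to $R$, so $x\in N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} H.~Azad, M.~Barry, G.~Seitz, {\it On the structure of parabolic subgroups},
Comm. Algebra {\bf 18} (1990), 551--562.

\bibitem{Bu} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie. Chapitres 4--6}, Hermann, Paris, 1968.

\bibitem{SGA} M.~Demazure, A.~Grothendieck, {\it Sch\'emas en groupes}, Lecture Notes in
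Math. 151--153, Springer, 1970.

\bibitem{Lang} S.~Lang, {\it Algebraic groups over finite fields}, Amer. J. Math. {\bf 78} (1956), 555--563.

\bibitem{LS} A.~Luzgarev, A.~Stavrova, {\it Elementary subgroup of an isotropic reductive group is perfect},
St. Petersburg Math. J. {\bf 23} (2012), 881--890; arXiv:1001.1105.

\bibitem{PS} V.~Petrov, A.~Stavrova, {\it Elementary subgroups of isotropic reductive groups},
St. Petersburg Math. J. {\bf 20} (2009), 625--644.

\bibitem{PS-tind} V.~Petrov, A.~Stavrova, {\it The Tits indices over semilocal rings},
Transform. Groups {\bf 16} (2011), 193--217.

\bibitem{Q} D.~Quillen, {\it Projective modules over polynomial rings}, Invent. Math. {\bf 36} (1976), 167--171.

\bibitem{StSt} A.~Stavrova, A.~Stepanov, {\it Normal structure of isotropic reductive groups over rings}, arXiv:1801.08748.

\bibitem{Stein} M.R.~Stein, {\it Generators, relations and coverings of Chevalley groups over commutative rings},
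Amer. J. Math. {\bf 93} (1971), 965--1004.

\bibitem{Sus} A.A.~Suslin, {\it On the structure of the special linear group over polynomial rings},
Math. USSR Izv. {\bf 11} (1977), 221--238.

\bibitem{Tits64} J.~Tits, {\it Algebraic and abstract simple groups}, Ann. of Math. {\bf 80} (1964), 313--329.

\bibitem{Vor} E.~Voronetsky, {\it Locally isotropic elementary groups},
St. Petersburg Math. J. {\bf 36} (2025), 169--186; arXiv:2310.01592.

\end{thebibliography}
\end{document}
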